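# The price of approximate learning of limit-average automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaliszyn and Otop showed that limit-average automata can be learned almost exactly in polynomial time, whereas finding a smallest ε-approximation is NP-hard. We determine how much accuracy an efficient learner must give up under their rigid notion of approximation. If the target has a rigid ε-approximation with n states and b distinct values, we learn in polynomial time an automaton with at most n states and error at most bε. The factor b is exactly optimal: for every fixed b ≥ 2, any smaller factor is NP-hard, even with n^c states for any constant c. We also give a noise-tolerant learner whose cost does not depend on the size of the target, and an essentially optimal inapproximability bound on the number of states for mean error.

## 1. Setting and results

### 1.1 Definitions

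An *automaton* is a complete deterministic finite automaton over Σ with rational transition weights. Its value on an infinite word is the limit superior of the average weights along the run. We identify the automaton with this function. The space Σ^ω carries the uniform measure. For a bounded measurable L and a finite word u, write

L[u] = E(L | uΣ^ω).

Almost every run enters a bottom strongly connected component (BSCC). Almost all runs entering a given BSCC have the same value, which is computable in polynomial time [BK, §10.5]. The *values of an automaton* are the values of its reachable BSCCs. For an automaton A, the number A[u] depends only on the state reached by u and is computable in polynomial time. A *sink of value r* is a state whose transitions are all loops of weight r.

Following [MO19], we use two distances:

- the *mean error* E|L − L′|;
- the *rigid error* ‖L − L′‖ = sup_u E(|L − L′| | uΣ^ω).

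By martingale convergence, the rigid error is the essential supremum of |L − L′|. It bounds the mean error and every |L[u] − L′[u]|. For two automata, it is the largest difference between the values of two BSCCs reached by a common word. Let opt_ε(L) be the least number of states of an automaton within rigid error ε of L.

An *expectation query* u returns L[u]. A *consistency query* with tolerance η submits an automaton H. The teacher either accepts H as accurate to within η, or returns a counterexample u with |L[u] − H[u]| > η. Polynomial time bounds include the bit lengths of numerical inputs and answers.

### 1.2 Previous results

Michaliszyn and Otop [MO19, §§4–5] proved the following.

- **(MO1)** With expectation queries and tolerance-0 consistency queries, a target automaton can be learned with error 0. The time is polynomial in the size of a smallest automaton equal to it almost everywhere, and in the counterexample length.
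- **(MO2)** Given A, n and ε, deciding whether A has an ε-approximation with n states is NP-complete, for both mean and rigid error. The reductions use growing alphabets.

To my knowledge these remain the best results on approximate learning in this model. The later paper [MO21] concerns exact equivalence. Neither (MO1) nor (MO2) says what can be achieved if one allows extra states or extra error.

For DFAs, Pitt and Warmuth [PW] showed that the smallest automaton consistent with a sample cannot be approximated within any polynomial unless P = NP. Chalermsook, Laekhanukit and Nanongkai [CLN] obtained the tight bound in terms of the sample size. Giving unlabelled words the value ½ transfers such results to rigid error, but only for error factors below 2. For a weighted mean error on finite words, Wu [Wu] gives an algorithm with the optimal number of states and an exponential error factor.

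### 1.3 New results

The first theorem extends (MO1), which is its case ε = 0.

**Theorem 1 (learning).** There is a deterministic learner, with the queries and the polynomial time guarantee of (MO1), that does the following. Its inputs are a rational ε ≥ 0 and an integer b ≥ 1. If the target has a rigid ε-approximation with at most n states and at most b values, it outputs an automaton with **at most n states and rigid error at most bε**. It is not told n.

Given only ε, it can output an automaton with at most opt_ε states and rigid error at most opt_ε · ε. Both statements also hold, without queries, for an explicitly given target.

The second theorem shows that this guarantee is optimal.

**Theorem 2 (matching hardness).** Fix c ≥ 1. Given integers n, b and an automaton A over {0,1} with values in {0,…,b}, consider distinguishing these cases:

- YES: some B with at most n states and at most b values has ‖A − B‖ ≤ ½.
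- NO: every H with at most n^c states has ‖A − H‖ ≥ b/2.

This is NP-hard for every fixed b ≥ 2. For every fixed δ ∈ (0,1), it is also NP-hard on instances with b ≥ n^{1−δ}.

Thus the factor b is achievable with no extra states, while any smaller factor is NP-hard even with a polynomial increase in states. Likewise, the factor opt_ε cannot be improved to (opt_ε)^{1−δ} unless P = NP. In the NO case, n^c states do no better than the constant b/2.

The learner of Theorem 1 first reconstructs the whole target, which may be far larger than its approximation. This can be avoided. Call a counterexample *conclusive* if all its finite extensions are also counterexamples. A *conclusive teacher* returns one if one exists, and accepts otherwise. If L is an automaton and ‖L − H‖ > η, a conclusive counterexample exists: take a word reaching two BSCCs whose values differ by more than η.

**Theorem 3 (cost independent of the target).** Let L be any bounded measurable function with opt_ε(L) ≤ n. Suppose expectation queries are answered by rationals with adversarial additive error at most τ, and the teacher is conclusive with tolerance η ≥ 4n(ε + τ).

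Given ε and τ, a deterministic learner finds H with at most n states and ‖L − H‖ ≤ η + 2ε. If L is an automaton, then ‖L − H‖ ≤ η. The learner uses at most n² consistency queries and O(|Σ|n³ + n²ℓ) expectation queries, where ℓ bounds the counterexample length. Its time is polynomial in n, |Σ| and ℓ.

When ε = τ = 0, arbitrary counterexamples suffice.

Proposition 9 shows that, for ε > 0, the requirement of conclusive counterexamples cannot simply be dropped. Our last theorem strengthens the mean-error half of (MO2).

**Theorem 4 (mean error).** Fix a rational ε ∈ (0,½) and δ ∈ (0,½). Given an N-state automaton A over {0,1} with weights in {0,1}, it is NP-hard to distinguish these cases:

- YES: some B with at most N^δ states has E|A − B| ≤ ε.
- NO: every H with at most N^{1−δ} states has E|A − H| > ε.

The exponent is best possible, since A itself has N states. So is the range of ε: minimization is polynomial at ε = 0, and one state suffices for ε ≥ ½.

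## 2. Proof of Theorem 1

We round the target's values and then minimize exactly. The task is to choose a rounding that is compatible with an unknown small approximation.

**Lemma 5.** Given A, a smallest automaton equal to A almost everywhere can be computed in polynomial time.

*Proof.* Label each state with the expected value from that state, and minimize the result as a Moore machine. This gives the smallest Moore machine computing u ↦ A[u]. Every automaton equal to A almost everywhere yields such a machine, so it has at least as many states.

Conversely, weight each transition of the minimized machine by the label of its source. Along almost every word w, the labels are eventually constant and equal to A(w). ∎

For a finite Y ⊂ ℝ, a *gap* is the interval between two consecutive elements. Cutting Y at all gaps longer than 2σ partitions it into *σ-clusters*.

**Lemma 6.** Let Y be a union of at most b nonempty sets Y_i, each of diameter at most 2σ. Call a gap *safe* if no Y_i has points on both sides of it. Call the parts obtained by cutting at all safe gaps *atoms*. Then:

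1. every gap longer than 2σ is safe;
2. every atom has diameter at most 2bσ;
3. the diameters of the σ-clusters sum to at most (4b − 2)σ.

*Proof.* Every unsafe gap lies in the convex hull of some Y_i. This gives (1). It also shows that the unsafe gaps have total length at most 2bσ, which gives (2).

Each atom contains a whole Y_i, so there are at most b − 1 safe gaps. Those inside clusters have length at most 2σ each. Adding them to the unsafe gaps gives (3). ∎

**Algorithm.** Obtain an explicit automaton A for the target by (MO1), or by the case ε = τ = η = 0 of Theorem 3. Let Y be its set of values.

List all partitions of Y obtained by cutting at every gap longer than 2ε and at **at most two** other gaps. There are O(|Y|²) of them. Discard those with a part of diameter greater than 2bε.

For each remaining partition P, form A_P as follows. In every reachable BSCC, replace all weights by the midpoint of the convex hull of the part containing its value. Minimize each A_P by Lemma 5 and output a smallest result. Report failure if no partition remains.

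**Correctness.** The algorithm takes polynomial time, and every candidate has rigid error at most bε.

Let B have at most n states and at most b values, with ‖A − B‖ ≤ ε. For each value β of B, put

Y_β = { y ∈ Y : Pr(A = y and B = β) > 0 }.

These sets cover Y and have diameter at most 2ε, so Lemma 6 applies with σ = ε.

Suppose P cuts only at safe gaps. Then each Y_β lies in a single part, so A_P is almost everywhere a function of the value of B. Reweighting the BSCCs of B therefore gives an automaton equal to A_P almost everywhere. Hence the minimized A_P has at most n states.

It remains to find such a P among the retained partitions. If every ε-cluster has diameter at most 2bε, take the partition into clusters. Otherwise, by Lemma 6(3), exactly one cluster is wider, and its diameter is at most (4b − 2)ε. Let z be its midpoint. Split this cluster into at most three parts:

- the atoms entirely to the left of z;
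- the atom whose convex hull contains z, if there is one;
- the atoms entirely to the right of z.

The outer parts have diameter at most (2b − 1)ε. The middle part has diameter at most 2bε by Lemma 6(2). We have made at most two further cuts, both safe, as required.

Given only ε, try b = 1, 2, … and stop when the output has at most b states. An automaton has no more values than states, so this happens for some b ≤ opt_ε. ∎

## 3. Proof of Theorem 2

### 3.1 The source of hardness

We use Zuckerman's derandomization [Z] of the theorem of Feige and Kilian [FK], in its gap form. For every γ ∈ (0,½), it is NP-hard to distinguish v-vertex graphs with chromatic number χ ≤ v^γ from those with χ ≥ v^{1−γ}.

**Lemma 7.** Fix γ ∈ (0,¼). For graphs G = (V,E) whose order v is a sufficiently large power of two, it is NP-hard to distinguish:

- YES: χ(G) ≤ v^γ.
- NO: there is U ⊆ V with |U| ≥ v^{1−γ} such that G[U] has independence number α ≤ v^γ.

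*Proof.* Apply the cited theorem with γ/3, and pad with isolated vertices to the next power of two. For large v, the NO instances have χ ≥ 2v^{1−γ}. Repeatedly delete independent sets of size greater than v^γ until none remains. There are at most v^{1−γ} deletions. The remaining set U therefore satisfies |U| ≥ χ(G[U]) ≥ v^{1−γ}. ∎

The set U is used only in the analysis.

We identify V with {0,1}^{log₂ v} and describe automata as reading letters from V. All these automata end in sinks. Converting them to the binary alphabet multiplies the number of states by at most v, because it suffices to buffer the current letter. For a power of two k ≤ v, a letter encodes an index in [k] = {1,…,k} by its first log₂ k bits.

Choose a constant d ≥ 2 with

2^{d−1} ≥ c(d + 4)(2 + 1/δ),

taking δ = ½ when b is fixed. Put k = 2^d and γ = 1/(kd), and take G from Lemma 7. Let b be either the given constant or v^{⌈(d+4)/δ⌉}. Put n = b·v^{d+4}.

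For large v we have n ≤ v^{(d+4)(2+1/δ)}, and so

n^c ≤ v^{k/2}.  (1)

For the second choice of b we have v^{d+4} ≤ b^δ ≤ n^δ, so b ≥ n^{1−δ}. Constants hidden in O(·) may depend on d.

### 3.2 Test trees

A *test tree* y is a complete binary tree of depth d. Its leaves are numbered by [k], and each internal node carries a pair (a₀,a₁) ∈ V².

For z ∈ V^d, define y(z) ∈ [k] ∪ {⊥} by a walk from the root. At step l = 1,…,d, let (a₀,a₁) label the current node. If a₀a₁ ∈ E and z_l = a_e for some e ∈ {0,1}, move to child e. Otherwise return ⊥. If the walk reaches a leaf, return its number.

Given a proper colouring φ, define ŷ(z) ∈ [k] by a second walk. It moves to child 0 if φ(z_l) = φ(a₀), and to child 1 otherwise. This walk uses only the colours of z. Since adjacent vertices have different colours,

y(z) ∈ { ŷ(z), ⊥ }.  (2)

**Lemma 8.** Let G[U] have independence number α. If Z ⊆ U^d has density greater than dα/|U| in U^d, then some test tree y satisfies y(Z) ⊇ [k].

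*Proof.* We induct on the depth. At depth 0, the set Z is nonempty and the tree is a single leaf.

At depth d ≥ 1, call a ∈ U *heavy* if its fibre {z′ : (a,z′) ∈ Z} has density greater than (d − 1)α/|U|. If at most α vertices were heavy, Z would have density at most dα/|U|. Hence two heavy vertices are adjacent. Put them at the root, and attach the trees that the induction hypothesis gives for their fibres. ∎

### 3.3 The target

The automaton A works in rounds. Between rounds it holds a *counter* r ∈ {0,…,b} and a *pointer* j ∈ [k]. Initially (r,j) = (0,1).

A round begins with a control letter. If its first bit is 0, then A stops and enters a sink of value r. Otherwise A reads, in this order:

1. a tuple x = (x₁,…,x_k) ∈ (V^d)^k;
2. a letter encoding an index i ∈ [k];
3. a test tree y, with its labels listed in breadth-first order.

With t = y(x_i), the new configuration is

- (min(r + 1, b), t), if t ≠ ⊥ and either r = 0 or i = j;
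- (0,1), otherwise.

The automaton stops almost surely. A round has a constant number of letters, so A has polynomial size and can be constructed in polynomial time.

The counter measures the length of a chain of successful tests. A small automaton that knows a colouring need not determine whether the first test of a chain succeeded. By (2), it knows what the pointer would be if it did, and it can follow the rest of the chain exactly. In the NO case, a small automaton can be kept ignorant of the pointer throughout the chain.

### 3.4 The YES case

Let φ be a proper colouring with at most v^γ colours. Between rounds, the automaton B holds (ρ,κ) ∈ {0,…,b−1} × [k], initially (0,1). It maintains the invariant

r ∈ {ρ, ρ + 1}, and if r > 0 then j = κ.  (3)

While reading x, it stores x_κ exactly, together with the colours of all kd vertices of x. It then reads i and y and updates as follows.

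*Case i = κ.* B computes t = y(x_i) exactly. It moves to (min(ρ + 1, b − 1), t) if t ≠ ⊥, and to (0,1) otherwise. By (3), the condition "r = 0 or i = j" holds. So either both automata reset, or both increment their capped counters and set their pointers to t. In both cases (3) is preserved.

*Case i ≠ κ.* B moves to (0, ŷ(x_i)). If r > 0, then i ≠ j and A resets. If r = 0, then by (2) A either resets or moves to (1, ŷ(x_i)). Again (3) is preserved.

On a stop letter, B enters a sink of value ρ + ½. Hence B has at most b values, and ‖A − B‖ ≤ ½.

Over the alphabet V, a state of B consists of ρ, the tuple x_κ, the colours, one buffered vertex of y, and control information of constant size. The colours take at most v^{γkd} = v values. Thus B has O(b·v^{d+2}) states over V. Over {0,1} it has O(b·v^{d+3}) states, which is at most n for large v.

### 3.5 The NO case

Let H have s ≤ n^c states. By (1), s ≤ v^{k/2}. A *history* is a sequence of complete rounds without a stop. For r ≥ 1, call a state q of H *r-full* if, for every j ∈ [k], some history takes H to q and A to (r,j).

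**Claim.** For every state q of H there are a state q′, an index i, a tree y and tuples x¹,…,x^k such that, for each t ∈ [k], we have y(x^t_i) = t and the round (x^t,i,y) takes H from q to q′.

*Proof.* Fix a non-stopping control letter. By the pigeonhole principle, there is a set X ⊆ (U^d)^k of density at least 1/s whose members all take H from q, after that letter, to the same state.

The set X lies in the product of its k projections to U^d. So some projection X_i has density at least s^{−1/k} ≥ v^{−1/2}. Since γ ≤ 1/8, for large v we have

dα/|U| ≤ d·v^{2γ−1} < v^{−1/2}.

Lemma 8 gives a tree y with y(X_i) ⊇ [k]. For each t, choose x^t ∈ X with y(x^t_i) = t. Append the same encoding of (i,y) to each x^t. All k resulting rounds lead to one state q′. ∎

Applied to the initial state of H, the claim gives a 1-full state.

Now let q be r-full with 1 ≤ r < b, and apply the claim to q. Take a history leading to q and (r,i), and append each of the k rounds. This shows that q′ is (r+1)-full. Next take a history leading to q and (r,j) with j ≠ i, and append one of these rounds. This takes H to q′ and resets the counter of A to 0.

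Since b ≥ 2, induction gives two histories that take H to the same state and leave A with counters b and 0. Append the same stop letter to both, obtaining words u and u′. Then

A[u] = b,  A[u′] = 0,  H[u] = H[u′].

Hence ‖A − H‖ ≥ b/2. This proves Theorem 2. ∎

The rigid error between two automata is computable in polynomial time. So any polynomial-time algorithm that finds an automaton with at most n^c states and error below b/2 on YES instances would decide the gap problem.

## 4. Learning without reconstructing the target

### 4.1 Proof of Theorem 3

We run Angluin's algorithm [A], with the counterexample analysis of Rivest and Schapire [RS], on *clusters* of answers. We restart whenever two clusters merge.

Put σ = ε + τ. Fix B with at most n states and ‖L − B‖ ≤ ε. Let f(u) be the answer to the expectation query u. Answers are cached, so f is a function on the queried words, and |f(u) − B[u]| ≤ σ.

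Maintain the σ-clusters of all answers received so far. Write u ∼ u′ if f(u) and f(u′) lie in the same cluster. Grouping the answers by the state of B reached, and applying Lemma 6, gives two facts.

- **(a)** Queried words that reach the same state of B are ∼-equivalent.
- **(b)** If u ∼ u′, then |f(u) − f(u′)| ≤ (4n − 2)σ.

A new answer founds a cluster, joins one, or merges two. Founding answers are pairwise more than 2σ apart, so there are at most n of them. Hence there are at most n − 1 merges.

Each merge starts a new *phase*, in which the procedure below restarts while keeping the cached answers. There are at most n phases. Within a phase, the relation ∼ on words already queried does not change.

**The table.** Maintain sets P of access words and T of tests, each initially containing only the empty word. Write u ≡ u′ if ut ∼ u′t for all t ∈ T. We keep the words of P pairwise inequivalent. By (a), they reach distinct states of B, so |P| ≤ n.

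While some pa with p ∈ P and a ∈ Σ is inequivalent to every word of P, add it to P. Then form H with state set P and the empty word as initial state. The a-successor of p is the unique p′ ∈ P with p′ ≡ pa.

In each BSCC C, choose a state p_C and give all transitions of C the weight f(p_C). Give all other transitions weight 0. Submit H.

**Processing a counterexample.** Extend the conclusive counterexample by fewer than n letters to a word w that leads H to some p_C. Then H[w] = f(p_C), and w is still a counterexample. Thus

|f(w) − f(p_C)| > η − τ ≥ (4n − 2)σ.

By (b), w ≁ p_C.

Write w = a₁…a_m, and let p_i be the state of H after i letters. Query the words p_i a_{i+1}…a_m for 0 ≤ i ≤ m. The first is w and the last is p_m = p_C. So for some i ≥ 1, with t = a_{i+1}…a_m,

p_{i−1}a_i t ≁ p_i t.

Add t to T and p_{i−1}a_i to P. The new word was equivalent to p_i, so the old tests separate it from every other word of P. The test t separates it from p_i. Return to the table-building step.

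**Cost.** Every counterexample either ends the phase or enlarges P. So a phase has at most n consistency queries, and |T| ≤ n. A phase uses O(|Σ|n²) expectation queries for the table and O(n(ℓ + n)) for counterexamples. All queried words have length O(n + ℓ). The stated bounds follow.

**Accuracy.** The final H has no conclusive counterexample. If L is an automaton, this gives ‖L − H‖ ≤ η, as noted in §1.3.

For general L, suppose ‖B − H‖ > η + ε. Then some word reaches BSCCs of B and H whose values differ by more than η + ε. That word is a conclusive counterexample for L, a contradiction. Hence ‖L − H‖ ≤ η + 2ε.

**The case ε = τ = 0.** Clusters are now single points. Since L[p] is the average of the numbers L[pa], the label f(p) is the average of the labels of the successors of p in H. By the maximum principle, the labels are constant on each BSCC. By the averaging property, H[u] is then the label of the state reached by u.

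So any counterexample w satisfies w ≁ p_m, where p_m is the state it reaches. It can be processed as above without being extended. ∎

### 4.2 Arbitrary counterexamples do not suffice

The next proposition builds on the hidden-pattern examples of [MO19].

**Proposition 9.** For each m ≥ 3 there is a family of automata over {0,1}, each within rigid error 2^{1−m} of an O(m)-state automaton, with the following property. Suppose expectation queries are exact, but the teacher may return any counterexample at a tolerance η ≤ 1/3. Then every deterministic learner needs at least 2^m − 1 steps, in the worst case, to achieve rigid error at most 1/3.

Until that time, the teacher's numerical answers have O(m) bits, and its counterexample to an s-state hypothesis has length at most 2ms.

*Proof.* Cut the input into blocks of 2m bits. Call the block 1^{2m} *winning*. For z ∈ {0,1}^m with z ≠ 1^m, a *z-block* is a block beginning with z.

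Let B_z be 1 if a winning block occurs before every z-block, and 0 otherwise. It has O(m) states, and its expectation is 4^{−m}/(4^{−m} + 2^{−m}) ≤ 2^{−m}.

Let J be the index of the first winning block, and put

F = 1_{J ≤ 2^m} − 4^{−m}·min(J, 2^m).

Suppose u consists of t ≤ 2^m blocks. If none is winning, then F[u] = −t·4^{−m}. If only the last is winning, then F[u] = 1 − t·4^{−m}.

For an infinite word w, let π be its shortest prefix ending with a winning block, a z-block, or block number 2^m. Define

L_z(w) = B_z(w) + F[π] − B_z[π].

There are finitely many possible π, so L_z is computed by an automaton. The formulas above give ‖L_z − B_z‖ ≤ 2^{1−m}.

We have L_z[π] = F[π] for every π. If π ends in a winning block, then L_z = F on πΣ^ω. Averaging shows that

L_z[u] = F[u] whenever |u| ≤ 2m·2^m and u contains no complete z-block.  (4)

The teacher answers as if the target were F. Let H be a hypothesis with s ≤ 2^m states.

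- If E(H) ≥ ½, the teacher returns the empty word, on which F has expectation 0.
- Otherwise, since a winning block occurs almost surely, some word u ending at its first winning block has H[u] < ½. Deleting cycles of H among the earlier blocks leaves at most s blocks. The teacher returns this word, which satisfies F[u] − H[u] > ½ − 2^{−m} > 1/3.

Treat the learner's output as one last hypothesis. If the learner takes fewer than 2^m − 1 steps, then its expectation queries and all counterexamples together contain fewer than 2^m − 1 complete blocks. So some z ≠ 1^m begins none of them. By (4), every answer was valid for L_z, and the output has rigid error greater than 1/3. ∎

## 5. Proof of Theorem 4

As in [CLN], we use a power of a graph that is hard to colour. The additional difficulty is that our target must be defined on all inputs. We replace the unlabelled inputs by a bit that small automata cannot predict.

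Fix a power of two k ≥ 11/δ, and take G from Lemma 7 with γ = 1/k. Put λ = (k + 7) log₂ v.

### 5.1 The core automaton

The automaton K reads k + 3 letters: a tuple x ∈ V^k, a letter encoding i ∈ [k], and a pair (a₀,a₁).

Call this prefix *constrained* if a₀a₁ ∈ E and x_i = a_e for some e ∈ {0,1}. In that case K enters a sink of value e. Otherwise it reads a bit p₀ and then two strings p, p′ ∈ {0,1}^λ. It enters a sink of value

Z = p₀ + ⟨p,p′⟩ mod 2.

We use a full prefix tree for the first k + 3 letters, followed by one shared component with O(λ2^λ) states that computes Z.

A prefix is constrained with probability ξ = 4|E|/v³ ≤ 2/v. Put ε₀ = (1 − ξ)/2.

**YES case.** Let φ be a proper colouring with at most v^{1/k} colours. An automaton with O(v²) states over {0,1} stores the colours of x. It outputs 0 if φ(x_i) = φ(a₀), and 1 otherwise. It is correct on constrained prefixes. After any other prefix, Z is a uniform bit. So its mean error from K is exactly ε₀.

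**NO case.** Let H have s ≤ v^{k−3} states. We show that

E|K − H| ≥ ε₀ + v^{−4}/4 − v^{−5}/2 > ε₀.  (5)

*Constrained prefixes.* Join x, x′ ∈ U^k if x_i x′_i ∈ E for some i. Every projection of an independent set of this graph is independent in G[U]. Such a set therefore has size at most α^k ≤ v.

Partition U^k according to the state of H reached, and take a maximal matching in each class. At most sv ≤ v^{k−2} tuples are unmatched. Since |U|^k ≥ v^{k−1}, we obtain at least v^{k−1}/4 disjoint pairs.

For each pair (x,x′), choose i with x_i x′_i ∈ E, and append the same encoding of (i, x_i, x′_i) to both tuples. The two prefixes take H to the same state, while K has values 0 and 1 on them. Their conditional mean errors therefore sum to at least 1. Each prefix has probability v^{−k−3}, and all these prefixes are distinct. So constrained prefixes contribute at least v^{−4}/4 to the mean error.

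*Other prefixes.* We use the standard discrepancy argument for the inner product (see [CG]). Condition on an unconstrained prefix. Let q be the state of H after reading p₀ and p, and let μ_q be its probability. Let h(q,p′) be the conditional expectation of H after also reading p′, clipped to [0,1].

By Jensen's inequality, and because clipping cannot increase the distance to Z, the conditional mean error is at least

E|Z − h| = ½ − ½ E[(−1)^Z (1 − 2h)] ≥ ½ − ½ Σ_q E_{p′}|c_q(p′)|,

where

c_q(p′) = E_{p₀,p}[ 1_{state is q} · (−1)^{p₀+⟨p,p′⟩} ].

As p′ varies, the characters (−1)^{p₀+⟨p,p′⟩} are orthonormal. Bessel's inequality gives Σ_{p′} c_q(p′)² ≤ μ_q. Applying Cauchy–Schwarz twice,

Σ_q E_{p′}|c_q(p′)| ≤ Σ_q (μ_q/2^λ)^{1/2} ≤ (s/2^λ)^{1/2} ≤ v^{−5}.

So unconstrained prefixes contribute at least ε₀ − v^{−5}/2. This proves (5).

### 5.2 Setting the error to ε

For large v, the number θ = ε/ε₀ lies in (0,1). It is rational with denominator O(v³).

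Build a *coin* automaton that compares input bits with the binary expansion of θ and halts at the first difference. It *succeeds* if the input bit is the smaller one, which happens with probability exactly θ. Its states are the remainders in long division, so it has O(v³) states.

Let A run the coin, then run K on success and enter a sink of value 0 on failure. For large v, its number of states satisfies v^k ≤ N ≤ v^{k+8}.

In the YES case, put the same coin before the small automaton of §5.1. The result has at most v⁴ ≤ N^δ states and mean error θε₀ = ε.

In the NO case, let H have at most N^{1−δ} states. Since k ≥ 11/δ,

N^{1−δ} ≤ v^{(k+8)(1−δ)} ≤ v^{k−3}.

After each successful coin prefix, apply (5) to H started from its current state. Summing over these prefixes gives E|A − H| > θε₀ = ε. ∎

## 6. What remains open

Theorems 1 and 2 give the exact error threshold for rigid approximation. For mean error, Theorem 4 determines the exponent of approximability for the number of states at a prescribed error. It does not decide whether polynomially many states can be achieved efficiently when the mean error may grow by a constant factor.
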